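\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\WPROP}{\mathsf{WPROP}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bE}{\mathbb{E}}

\title{A Matching Based Proof of the Subsidy Bound\\ for Weighted Proportional Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much money is needed to make an allocation of indivisible chores proportional for $n$ agents with arbitrary weights, when no chore costs any agent more than $1$.
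Wu and Zhou (WINE 2024) proved, by splitting and rounding a tree of shared items, that a total subsidy of $n/3-1/6$ can be achieved in polynomial time.
We give a short proof of their theorem.
We divide each agent's proportional share into budgets for single items, and assign the items to the budgets by one minimum-weight perfect matching.
The analysis needs only Birkhoff's theorem and a one-variable inequality.
It yields the stronger bound $n/4$, and applies unchanged to goods.
\end{abstract}

\section{Introduction}

A set $M$ of $m$ indivisible chores is to be divided among a set $N$ of $n$ agents.
Agent $i$ has an additive cost function $c_i$ and a weight $w_i>0$, which is the fraction of the work that she is expected to do.
\emph{Weighted proportionality} (WPROP) asks that her bundle cost her at most $w_i\cdot c_i(M)$.
Indivisibility can make this impossible, so we allow an overloaded agent to be paid for her excess cost.
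The question is how large the total payment must be when every item costs at most $1$.

\paragraph{Proportionality with Subsidy.}
The question was raised by Wu, Zhang and Zhou~\cite{WZZ23}.
They obtained a total subsidy of $n/4$ for equal weights and $(n-1)/2$ for general weights.
They also showed that $\tau(n)=\lfloor n^2/4\rfloor/n$ can be necessary.
Wu and Zhou~\cite{WZ24} improved the weighted bound to $n/3-1/6$.
Their proof reduces to identically ordered instances, runs the fractional bid-and-take algorithm, splits the resulting tree of shared items into components, and rounds each type of component by a case analysis.

Two later papers of Garg, Sharma and Wu are closest to ours.
The first~\cite{GSW25} gives a simpler proof of the bound $n/3-1/6$ for chores, and adds Pareto optimality.
It computes a market equilibrium with acyclic support, uses the prices to reduce to identical costs, and then splits the forest into small trees that are rounded separately.
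The second~\cite{GSW26} proves that $\tau(n)$ always suffices, even for mixtures of goods and chores.
That proof combines a perturbation of the instance, the KKM fixed-point theorem and an augmenting-tree argument, and its algorithm is polynomial for fixed $n$.

\subsection{Our Results}

We prove the theorem of Wu and Zhou, including its running time, with a better constant.

\medskip
\noindent\textbf{Main Result} (Theorem~\ref{thm:main})\textbf{.}
For any number of agents and any weights, one minimum-weight perfect matching gives, in polynomial time, an allocation of chores that is weighted proportional with total subsidy at most $n/4$. In particular, the subsidy is at most $n/3-1/6$.
\medskip

The earlier rounding proofs first construct a fractional allocation in which few items are shared, and then study how the shared items interact.
Our rounding needs no such structure, so we can start from the trivial allocation that gives agent $i$ a $w_i$ fraction of every item.
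The proof uses no trees, prices or fixed points, and has no case analysis.
It consists of the construction in Section~\ref{sec:overview} and the short analysis in Section~\ref{sec:analysis}.

The bound $n/4$ equals $\tau(n)$ for even $n$ and exceeds it by $1/(4n)$ for odd $n$.
Its existential part follows from~\cite{GSW26}; to our knowledge, achieving it in polynomial time for unrestricted $n$ and weights is new.
Since the rounding applies to every fractional WPROP allocation, it also confirms the conjecture of~\cite{WZ24} that the bid-and-take allocation can be rounded with subsidy $n/4$.
The appendices, which the main proof does not use, record the extensions to goods and to Pareto optimality.

\subsection{Other Related Works}

\paragraph{Rounding by Matchings.}
Our tools are classical.
Cutting a sorted fractional bundle into unit slots, matching items to slots at minimum cost, and telescoping over consecutive slots are all due to Shmoys and Tardos~\cite{ST93}.
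The utility guarantee of Budish, Che, Kojima and Milgrom~\cite{BCKM13} is a closely related statement for lotteries, and it suggested our approach.
Aziz~\cite{Aziz20} combined dummy items with Birkhoff's theorem to obtain fair lotteries.
Vishwa Prakash and Nimbhorkar~\cite{VN24} used slots determined by the agents' weights to describe allocations that are weighted proportional up to one item, and to optimize linear objectives over them.
What we add is a budget for each slot.
Charging each slot for exceeding its budget bounds the subsidy by a linear objective, whose fractional value is at most $1/4$ per agent.

\paragraph{Fair Allocation with Money.}
Subsidies for envy-freeness were studied by Halpern and Shah~\cite{HS19}, and Brustle et al.~\cite{BDNSV20} proved the tight bound $n-1$ for additive goods.
For proportionality with equal weights, Wu, Xue and Zhou~\cite{WXZ25} gave a simple algorithm that achieves $\tau(n)$.

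\section{Preliminary}

The weights satisfy $w_i>0$ and $\sum_{i\in N}w_i=1$.
Costs are additive, with $0\le c_i(e)\le 1$ for all $i\in N$ and $e\in M$.
For statements about running time, all input numbers are rational.
We write $\WPROP_i=w_i\cdot c_i(M)$ and $(z)^+=\max\{z,0\}$.
An \emph{allocation} $\bX=(X_1,\ldots,X_n)$ is a partition of $M$ into possibly empty bundles.

\begin{definition}[WPROPS]
An allocation $\bX$ together with payments $\bs=(s_1,\ldots,s_n)\ge 0$ is \emph{weighted proportional with subsidies} (WPROPS) if $c_i(X_i)-s_i\le\WPROP_i$ for every $i\in N$.
\end{definition}

We always pay the least amount that works, namely $s_i=(c_i(X_i)-\WPROP_i)^+$.
The \emph{total subsidy} is $\|\bs\|_1=\sum_{i\in N}s_i$.

A \emph{fractional allocation} $\bx$ consists of numbers $x_i(e)\ge0$ with $\sum_{i\in N}x_i(e)=1$ for every item $e$.
It is WPROP if $c_i(\bx_i):=\sum_{e}x_i(e)\, c_i(e)\le\WPROP_i$ for every $i$.
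For example, the allocation $x_i(e)=w_i$ is WPROP.
An allocation $\bX$ is a \emph{rounding} of $\bx$ if $x_i(e)>0$ whenever $e\in X_i$.

We use two textbook facts about bipartite matchings (see~\cite[Chapters 17 and 18]{Sch03}).
\begin{itemize}
\item \textbf{Birkhoff's theorem}~\cite{Bir46}. A non-negative square matrix whose rows and columns all sum to $1$ is a convex combination of permutation matrices.
\item \textbf{The Hungarian method}~\cite{Kuhn55}. If a bipartite graph with rational edge weights has a perfect matching, then one of minimum weight can be found in polynomial time.
\end{itemize}

\section{Technical Overview}\label{sec:overview}

The subsidy of an agent is not a linear function of her bundle.
If she receives only one item, however, it is just a number attached to the pair of agent and item, and minimizing the total is a matching problem.
We therefore replace each agent by several \emph{slots}, each of which takes one item and has a budget drawn from her share.
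Throughout this section, $\bx$ is a fractional WPROP allocation.

\subsection{Slots and Budgets}\label{ssec:slots}

\paragraph{Padding.}
We first make the size of each fractional bundle an integer.
Let $m_i=\sum_{e\in M}x_i(e)$ and $k_i=\lfloor m_i\rfloor+1$.
Since $\sum_i m_i=m$, the number $r=\sum_i(k_i-m_i)$ is an integer between $1$ and $n$.
Add $r$ dummy items of cost $0$ to everyone, and set $x_i(d)=(k_i-m_i)/r$ for each dummy item $d$.
Call the enlarged item set $M'$.
Every item of $M'$ is fully allocated, agent $i$ holds a total amount $k_i$, and $c_i(\bx_i)$ is unchanged.

\paragraph{Slots.}
Agent $i$ sorts $M'$ by non-increasing $c_i$, breaking ties arbitrarily.
In this order she fills $[0,k_i]$ with consecutive intervals, using an interval of length $x_i(e)$ for item $e$.
For $j=1,\ldots,k_i$, her \emph{slot} $(i,j)$ is the segment $[j-1,j]$.
Let $y_{ij}(e)$ be the length of the part of this segment occupied by $e$.
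Then $\sum_j y_{ij}(e)=x_i(e)$, and so
\begin{equation}\label{eq:stochastic}
\sum_{e\in M'}y_{ij}(e)=1\quad\text{for every slot }(i,j),
\qquad
\sum_{i,j}y_{ij}(e)=1\quad\text{for every }e\in M'.
\end{equation}

\paragraph{Budgets.}
The \emph{budget} of a slot is the cost of its contents, $b_{ij}=\sum_{e\in M'}y_{ij}(e)\, c_i(e)$.
An agent's budgets add up to at most her share:
\begin{equation}\label{eq:budgets}
\sum_{j=1}^{k_i}b_{ij}=c_i(\bx_i)\le\WPROP_i .
\end{equation}

\subsection{Slot-item Graph and Rounding}

The \emph{slot-item graph} $G$ is a bipartite graph with the slots on one side and $M'$ on the other.
Both sides have $\sum_i k_i=m+r\le m+n$ vertices.
Slot $(i,j)$ is adjacent to $e$ if $y_{ij}(e)>0$.
The \emph{charge} of this edge is the amount by which the item exceeds the budget,
\[
p_{ij}(e)=\bigl(c_i(e)-b_{ij}\bigr)^+ .
\]
The charge of a matching is the sum of the charges of its edges.

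\begin{algorithm}[htbp]
\caption{Slot Rounding}\label{alg:slot}
\KwIn{An instance and a fractional WPROP allocation $\bx$.}
Construct the slots, their budgets and the graph $G$\;
Find a perfect matching of $G$ with minimum charge\;
Let $X_i$ be the set of non-dummy items matched to the slots of agent $i$, for each $i\in N$\;
\KwOut{The allocation $\bX$ with subsidies $s_i=(c_i(X_i)-\WPROP_i)^+$.}
\end{algorithm}

\begin{example}
Two agents with weights $0.4$ and $0.6$ have costs $(1,1,0.5)$ and $(0.5,1,0.8)$ for items $(e_1,e_2,e_3)$.
Their shares are $1$ and $1.38$.
Starting from $x_i(e)=w_i$, each agent has two slots, and there is one dummy item $d$.
The table shows the fractions $y_{ij}(e)$ and the budgets.
\begin{center}
\begin{tabular}{c|cccc|c}
slot & $e_1$ & $e_2$ & $e_3$ & $d$ & budget\\ \hline
$(1,1)$ & $0.4$ & $0.4$ & $\mathbf{0.2}$ & $0$ & $0.90$\\
$(1,2)$ & $0$ & $0$ & $0.2$ & $\mathbf{0.8}$ & $0.10$\\
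$(2,1)$ & $0$ & $\mathbf{0.6}$ & $0.4$ & $0$ & $0.92$\\
$(2,2)$ & $\mathbf{0.6}$ & $0$ & $0.2$ & $0.2$ & $0.46$
\end{tabular}
\end{center}
The bold entries form the cheapest matching, with charge $0+0+0.08+0.04=0.12$.
It gives $e_3$ to agent~$1$ and $\{e_1,e_2\}$ to agent~$2$, who is paid $1.5-1.38=0.12$.
\end{example}

\section{Bounding the Subsidy}\label{sec:analysis}

\begin{theorem}\label{thm:rounding}
Given any fractional WPROP allocation $\bx$, Algorithm~\ref{alg:slot} computes in polynomial time a rounding of $\bx$ with total subsidy at most $n/4$.
\end{theorem}

The theorem follows once we show that $G$ has a cheap perfect matching.
For this we use the standard bound of a convex function by its chord.

\begin{proposition}\label{prop:quarter}
If a random variable $Z$ takes values in $[\ell,h]$ and has mean $b$, then $\bE[(Z-b)^+]\le(h-\ell)/4$.
\end{proposition}
\begin{proof}
We may assume $\ell<h$.
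By convexity, $(z-b)^+\le(h-b)(z-\ell)/(h-\ell)$ for all $z\in[\ell,h]$.
Taking expectations gives $\bE[(Z-b)^+]\le(h-b)(b-\ell)/(h-\ell)$.
The two factors in the numerator sum to $h-\ell$, so their product is at most $(h-\ell)^2/4$.
\end{proof}

\begin{lemma}\label{lemma:matching}
The graph $G$ has a perfect matching with charge at most $n/4$.
\end{lemma}
\begin{proof}
Fix an agent $i$.
Let $h_j$ and $\ell_j$ be the largest and smallest values of $c_i(e)$ among the items with $y_{ij}(e)>0$.
Because she filled her slots in order of non-increasing cost, $h_{j+1}\le\ell_j$ for all $j<k_i$.
By~\eqref{eq:stochastic}, $y_{ij}$ is a probability distribution on $M'$, and the mean of $c_i(e)$ under it is $b_{ij}$.
Applying Proposition~\ref{prop:quarter} to each slot and telescoping, we obtain
\begin{equation}\label{eq:telescope}
\sum_{j=1}^{k_i}\sum_{e\in M'}y_{ij}(e)\, p_{ij}(e)
\le\sum_{j=1}^{k_i}\frac{h_j-\ell_j}{4}
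\le\frac{h_1-\ell_{k_i}}{4}\le\frac14 .
\end{equation}

By~\eqref{eq:stochastic} and Birkhoff's theorem, the matrix $y$ is a convex combination, with positive coefficients, of permutation matrices.
Each of them vanishes wherever $y$ does, so each is a perfect matching of $G$.
The corresponding average of their charges is $\sum_{i,j,e}y_{ij}(e)\, p_{ij}(e)$, which is at most $n/4$ by~\eqref{eq:telescope}.
Hence one of them has charge at most $n/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
By Lemma~\ref{lemma:matching}, the algorithm finds a perfect matching with charge at most $n/4$.
Let $e_{ij}$ be the item matched to slot $(i,j)$.
Every item is matched exactly once and $x_i(e_{ij})\ge y_{ij}(e_{ij})>0$, so $\bX$ is a rounding of $\bx$.
Since dummy items cost nothing, \eqref{eq:budgets} gives
\[
c_i(X_i)-\WPROP_i\le\sum_{j=1}^{k_i}\bigl(c_i(e_{ij})-b_{ij}\bigr)\le\sum_{j=1}^{k_i}p_{ij}(e_{ij}).
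\]
The right-hand side is non-negative, so it also bounds $s_i$.
Summing over the agents, $\|\bs\|_1$ is at most the charge of the matching, and hence at most $n/4$.

The algorithm sorts $n$ lists and solves one matching problem with at most $m+n$ vertices on each side.
All charges are rationals of polynomial bit length, so the running time is polynomial.
\end{proof}

\begin{theorem}\label{thm:main}
For every instance of chores with $n$ weighted agents, a WPROPS allocation with total subsidy at most $\min\{n/4,\ n/3-1/6\}$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:rounding} to $x_i(e)=w_i$.
For $n\ge2$ we have $n/4\le n/3-1/6$.
For $n=1$ the only agent bears exactly her share, and no subsidy is paid.
\end{proof}

\section{Conclusion and Open Problems}

Giving each Shmoys--Tardos slot a budget turns the subsidy bound for weighted proportionality into a statement about one assignment problem.
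A slot pays on average at most a quarter of its range of costs, and the ranges of an agent's slots add up to at most $1$.
Our argument does not recover the saving of $1/(4n)$ for odd $n$, nor the bound for mixtures of goods and chores, both of which are established in~\cite{GSW26}.
It is natural to ask whether a matching or flow argument gives $\tau(n)$ in that generality, in time polynomial in both $n$ and $m$.

\begin{thebibliography}{99}

\bibitem{Aziz20}
H.~Aziz.
Simultaneously achieving ex-ante and ex-post fairness.
In \emph{WINE}, 2020.

\bibitem{Bir46}
G.~Birkhoff.
Tres observaciones sobre el \'algebra lineal.
\emph{Univ. Nac. Tucum\'an Rev. Ser. A}, 5:147--151, 1946.

\bibitem{BDNSV20}
J.~Brustle, J.~Dippel, V.~V. Narayan, M.~Suzuki, and A.~Vetta.
One dollar each eliminates envy.
In \emph{EC}, 2020.

\bibitem{BCKM13}
E.~Budish, Y.-K. Che, F.~Kojima, and P.~Milgrom.
Designing random allocation mechanisms: Theory and applications.
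\emph{American Economic Review}, 103(2):585--623, 2013.

\bibitem{GSW25}
J.~Garg, E.~Sharma, and X.~Wu.
Proportional and Pareto-optimal allocation of chores with subsidy.
arXiv:2510.10335, 2025.

\bibitem{GSW26}
J.~Garg, E.~Sharma, and X.~Wu.
Tight subsidy bounds for weighted proportional allocation of mixed manna.
arXiv:2609.15208, 2026.

\bibitem{HS19}
D.~Halpern and N.~Shah.
Fair division with subsidy.
In \emph{SAGT}, 2019.

\bibitem{Kuhn55}
H.~W. Kuhn.
The Hungarian method for the assignment problem.
\emph{Naval Research Logistics Quarterly}, 2:83--97, 1955.

\bibitem{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{ST93}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming}, 62:461--474, 1993.

\bibitem{VN24}
Vishwa Prakash H.V. and P.~Nimbhorkar.
Weighted proportional allocations of indivisible goods and chores: Insights via matchings.
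arXiv:2312.15479.

\bibitem{WXZ25}
X.~Wu, Q.~Xue, and S.~Zhou.
Revisiting proportional allocation with subsidy: Simplification and improvements.
In \emph{IJCAI}, pages 4082--4090, 2025.

\bibitem{WZZ23}
X.~Wu, C.~Zhang, and S.~Zhou.
One quarter each (on average) ensures proportionality.
In \emph{WINE}, 2023. arXiv:2307.04411.

\bibitem{WZ24}
X.~Wu and S.~Zhou.
Tree splitting based rounding scheme for weighted proportional allocations with subsidy.
In \emph{WINE}, 2024. arXiv:2404.07707.

\end{thebibliography}

\appendix

\section{WPROPS Allocation for Goods}\label{app:goods}

For goods, agent $i$ has an additive valuation with $0\le v_i(e)\le1$, and her subsidy is $(w_i\cdot v_i(M)-v_i(X_i))^+$.
The bound stated in~\cite{WZ24} for this setting is $n/3$.

\begin{corollary}
For every instance of goods with $n$ weighted agents, a WPROPS allocation with total subsidy at most $n/4$ can be computed in polynomial time.
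\end{corollary}
\begin{proof}
Set $c_i=-v_i$, so that the subsidy of agent $i$ is again $(c_i(X_i)-w_i\cdot c_i(M))^+$.
The proof of Theorem~\ref{thm:rounding} uses the assumption $0\le c_i(e)\le1$ only in the last step of~\eqref{eq:telescope}, to get $h_1-\ell_{k_i}\le1$.
This still holds, because all costs, including those of the dummy items, now lie in $[-1,0]$.
We can therefore round $x_i(e)=w_i$ as before.
\end{proof}

\section{Adding Pareto Optimality}

An allocation is \emph{fractionally Pareto optimal} if no fractional allocation makes some agent better off and no agent worse off.
Starting from the linear program used in~\cite{GSW25}, our rounding also keeps the efficiency guarantee of that paper.

\begin{corollary}
For chores and for goods, a fractionally Pareto optimal WPROPS allocation with total subsidy at most $n/4$ can be computed in polynomial time.
\end{corollary}
\begin{proof}
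For goods, put $c_i=-v_i$ as in Appendix~\ref{app:goods}.
Let $\bx$ minimize $\sum_i c_i(\bx_i)$ over all fractional WPROP allocations.
This is a feasible and bounded linear program, so it can be solved in polynomial time.
Let $\lambda_i\ge0$ be optimal dual multipliers for the constraints $c_i(\bx_i)\le\WPROP_i$.
By duality, $\bx$ minimizes $\sum_i(1+\lambda_i)\,c_i(\bx_i)$ over all fractional allocations.
Thus $x_i(e)>0$ only if $i$ minimizes $(1+\lambda_i)\,c_i(e)$ among the agents, and so every rounding of $\bx$ minimizes the same sum.
The coefficients $1+\lambda_i$ are positive, so every rounding of $\bx$ is fractionally Pareto optimal.
Theorem~\ref{thm:rounding} supplies one with total subsidy at most $n/4$.
\end{proof}

\end{document}
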